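# A scalar proof of stability for the parabolic Hénon–Lane–Emden system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devine and Karageorgis showed that, on or above the Joseph–Lundgren curve, the positive radial steady states of the parabolic Hénon–Lane–Emden system approach the singular solution monotonically and are stable in weighted norms. We give a short, self-contained proof of both theorems. One positive linear combination of $1-u_r/(u_*)_r$ and $1-v_r/(v_*)_r$ satisfies the same kind of second-order differential inequality as in the case of a single equation. This inequality gives both separation from the singular solution and the exact rate of approach to it, including on the critical curve.

## 1. Introduction

Let $k,l\ge0$, $p,q\ge1$ and $pq>1$. We consider

$$
u_t-\Delta u=|x|^k v^p,\qquad v_t-\Delta v=|x|^l u^q\qquad\text{in }\mathbb R^n\times(0,\infty). \tag{1}
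$$

Put $m=n-2$, $Q(\lambda)=\lambda(m-\lambda)$ and

$$
\alpha=\frac{k+2+(l+2)p}{pq-1},\qquad \beta=\frac{l+2+(k+2)q}{pq-1}.
$$

Throughout we assume the existence condition $\frac{k+n}{p+1}+\frac{l+n}{q+1}\le n-2$, which is equivalent to $\alpha+\beta\le m$, and the Joseph–Lundgren condition

$$
\left[\frac{m^2-(\alpha-\beta)^2}{4}\right]^2\ge pq\,Q(\alpha)Q(\beta). \tag{JL}
$$

With $r=|x|$, system (1) has the singular steady state

$$
u_*=C_\alpha r^{-\alpha},\quad v_*=C_\beta r^{-\beta},\qquad
C_\alpha^{pq-1}=Q(\alpha)Q(\beta)^p,\quad C_\beta^{pq-1}=Q(\beta)Q(\alpha)^q .
$$

Let $\gamma$ be the smallest positive root $\lambda$ of

$$
Q(\alpha+\lambda)Q(\beta+\lambda)=pq\,Q(\alpha)Q(\beta). \tag{2}
$$

We compute it in Section 2. Set $j=0$ if (JL) is strict and $j=1$ if it is an equality, and define

$$
\omega_\lambda(r)=(1+r)^{-\lambda-\gamma}\log^j(2+r),\qquad
\|(f,g)\|=\sup_{\mathbb R^n}\left(\frac{|f|}{\omega_\alpha}+\frac{|g|}{\omega_\beta}\right).
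$$

These are the exponent and the two norms used in [DK1].

The coefficients of (1) may be unbounded, so we specify the class of solutions. Let $\alpha_0=\frac{k+lp}{pq-1}$ and $\beta_0=\frac{l+kq}{pq-1}$. A *solution of the Cauchy problem* is a nonnegative pair $(\tilde u,\tilde v)$ that satisfies Duhamel's formula for (1), with $(1+r)^{\alpha_0}\tilde u$ and $(1+r)^{\beta_0}\tilde v$ bounded on compact time intervals. For $k=l=0$ this is the usual class of bounded solutions. The source terms are bounded in this class, so for continuous data these are exactly the classical solutions obeying the same bounds.

**Theorem.** *Let $(u,v)$ be a positive radial $C^2$ steady state of (1) in $\mathbb R^n$.*

**(i)** *The quotients $u/u_*$ and $v/v_*$ have positive derivative for all $r>0$, and both tend to $1$ as $r\to\infty$.*

**(ii)** *There are constants $A,B>0$ such that, as $r\to\infty$,*

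$$
1-\frac{u}{u_*}\sim A\,r^{-\gamma}\log^j r,\qquad 1-\frac{v}{v_*}\sim B\,r^{-\gamma}\log^j r .
$$

**(iii)** *There are $\delta,M>0$ with the following property. If $\|(f-u,g-v)\|\le\delta$, then the Cauchy problem for (1) with data $(f,g)$ has a unique solution $(\tilde u,\tilde v)$. It is global, and*

$$
\|(\tilde u(t)-u,\ \tilde v(t)-v)\|\le M\,\|(f-u,\ g-v)\|\qquad\text{for all }t\ge0 .
$$

Part (i) contains Theorem 1.1 of [DK1]. Part (iii) contains both cases of its Theorem 1.2.

### Previous results

For the equation $u_t-\Delta u=u^p$, separation from the singular solution is due to Wang [W], the expansion at infinity to Li [L] and Gui, Ni and Wang [GNW], and stability to [GNW]. Karageorgis [K] proved separation for $\Delta^2u=u^p$. Chen, Dupaigne and Ghergu [CDG] found condition (JL) and proved $u<u_*$ and $v<v_*$ when $k=l=0$.

Monotone convergence and stability for (1) are due to Devine and Karageorgis [DK1]. Theirs is the only proof I know, and it has five stages:

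1. Separation is proved as in [CDG], by ordering four first zeros and applying a Green identity.
2. A further argument gives weak monotonicity and convergence.
3. The expansion at infinity is obtained by variation of parameters for a four-dimensional system, removal of the unstable mode, and a bootstrap in a two-sided integral inequality.
4. The radial solutions are parametrized, using a cited uniqueness theorem, and shown to be strictly ordered.
5. The perturbed solution is trapped between two steady states, as in [GNW].

### What is new

The new ingredient is the scalar identity (8) below. With it, stages 1 and 2 become one first-zero argument. Stage 3 becomes the integration of one scalar equation, followed by l'Hôpital's rule. Stage 4 is not needed. The cases $j=0$ and $j=1$ are treated together, and no earlier result about the nonlinear system is used.

The proof also gives the linear bound in (iii) and shows that $A$ and $B$ are not zero. The trapping argument needs this nonvanishing. It is stated in the introduction of [DK1], but the expansion theorem there (Theorem 3.1 of the arXiv version) establishes only that the coefficients exist.

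Several ideas are borrowed. Combining convexity with a factored linear operator goes back to [W] and [K]. Quotients of derivatives were used for coercive systems in [DK2]. The lemma in Section 3 is a variant of the usual comparison lemma in shooting arguments; compare [MR]. The inequality $V>U^q$ in Case 2 of that section is from [DK1]. The trapping argument is that of [GNW].

## 2. The scalar identity

### Constants

Put

$$
\bar\alpha=m-\alpha,\quad \bar\beta=m-\beta,\quad \sigma=m-\alpha-\beta\ge0,\quad a=\beta\bar\alpha>0,\quad b=\alpha\bar\beta>0 .
$$

With $\zeta=\lambda(\sigma-\lambda)$ we have

$$
(\beta+\lambda)(\bar\alpha-\lambda)=a+\zeta,\qquad (\alpha+\lambda)(\bar\beta-\lambda)=b+\zeta .
$$

So (2) is the quadratic equation $(a+\zeta)(b+\zeta)=pq\,ab$. Since $pq>1$, it has one negative root and one positive root. Call the positive root $\kappa$.

The left side of (JL) equals $(a+\sigma^2/4)(b+\sigma^2/4)$. Hence (JL) says that $\sigma^2\ge4\kappa$, with equality exactly when $j=1$. The equation $\lambda(\sigma-\lambda)=\kappa$ therefore has two roots in $(0,\sigma)$, counted with multiplicity. Since $\zeta>0$ on that interval, the smaller one is $\gamma$. We record that

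$$
(a+\kappa)(b+\kappa)=pq\,ab,\qquad b+\kappa=(\alpha+\gamma)(\bar\beta-\gamma),\qquad 0<\gamma<\sigma<\min(\bar\alpha,\bar\beta). \tag{3}
$$

Finally, put $\eta=\sigma-2\gamma=\sqrt{\sigma^2-4\kappa}$. It vanishes exactly when $j=1$.

### Variables

Let $s=\log r$, and let a prime or $\partial$ denote $d/ds$. The functions $U=u/u_*$ and $V=v/v_*$ are positive and smooth on $\mathbb R$, and they satisfy the Emden–Fowler system

$$
U''+(\bar\alpha-\alpha)U'=Q(\alpha)(U-V^p),\qquad V''+(\bar\beta-\beta)V'=Q(\beta)(V-U^q). \tag{4}
$$

Define

$$
X=1-\frac{u_r}{(u_*)_r}=1-U+\frac{U'}{\alpha},\qquad Y=1-\frac{v_r}{(v_*)_r}=1-V+\frac{V'}{\beta}.
$$

Then (4) reads

$$
X'+\bar\alpha X=\bar\alpha(1-V^p),\qquad Y'+\bar\beta Y=\bar\beta(1-U^q). \tag{5}
$$

Apply $\partial-\beta$ to the first equation and $\partial-\alpha$ to the second. Since $\bar\alpha-\beta=\bar\beta-\alpha=\sigma$, we obtain

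$$
X''+\sigma X'=a(X-pY+E_1),\qquad Y''+\sigma Y'=b(Y-qX+E_2), \tag{6}
$$

where

$$
\begin{aligned}
E_1&=\big[V^p-1+p(1-V)\big]+\tfrac p\beta\,(1-V^{p-1})\,V',\\
E_2&=\big[U^q-1+q(1-U)\big]+\tfrac q\alpha\,(1-U^{q-1})\,U'.
\end{aligned} \tag{7}
$$

The square brackets are nonnegative by convexity.

In contrast to (4), the two equations in (6) have the same operator on the left, so we can combine them. Set

$$
H=(b+\kappa)X+ap\,Y,\qquad N=a(b+\kappa)E_1+abp\,E_2 .
$$

By the first identity in (3),

$$
\boxed{\,H''+\sigma H'+\kappa H=N.\,} \tag{8}
$$

Here $H$ is a linear combination, with positive coefficients, of the four functions

$$
1-U,\qquad 1-V,\qquad U',\qquad V', \tag{9}
$$

and $N\ge0$ wherever these four are nonnegative. For $h=e^{\gamma s}H$, equation (8) becomes

$$
h''+\eta h'=e^{\gamma s}N. \tag{10}
$$

As $s\to-\infty$ we have $U\to0$ and $U'/U=\alpha+ru_r/u\to\alpha$. Likewise $V\to0$ and $V'/V\to\beta$. So the functions (9) are positive near $-\infty$. Also $X,Y\to1$, and $X',Y'\to0$ by (5). Thus $h'=e^{\gamma s}(H'+\gamma H)$ is positive near $-\infty$. By (10), $e^{\eta s}h'$ is nondecreasing as long as $N\ge0$. Therefore:

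$$
\text{if the functions (9) are nonnegative on }(-\infty,s_0],\text{ then }h'(s_0)>0. \tag{11}
$$

## 3. Proof of (i)

**Lemma.** *Let $c_1,c_2$ be positive functions on $[s_0,\infty)$, and let $y,z$ solve*

$$
y''+(\bar\alpha-\alpha)y'=Q(\alpha)y-c_1z,\qquad z''+(\bar\beta-\beta)z'=Q(\beta)z-c_2y
$$

*there. Suppose that*

$$
y=0,\quad y'\le0,\quad z\ge0,\quad z'+\bar\beta z>0\qquad\text{at }s_0. \tag{12}
$$

*Then $y\to-\infty$ and $z\to+\infty$ as $s\to\infty$.*

*Proof.* Put $\hat y=y'+\bar\alpha y$ and $\hat z=z'+\bar\beta z$. Then

$$
(e^{\bar\beta s}z)'=e^{\bar\beta s}\hat z,\quad
(e^{-\alpha s}\hat y)'=-c_1e^{-\alpha s}z,\quad
(e^{\bar\alpha s}y)'=e^{\bar\alpha s}\hat y,\quad
(e^{-\beta s}\hat z)'=-c_2e^{-\beta s}y .
$$

Let $(s_0,s_1)$ be the maximal interval on which $\hat z>0$. On it, the four identities show in turn that $z>0$, that $e^{-\alpha s}\hat y$ is negative and decreasing, that $y<0$, and that $e^{-\beta s}\hat z$ is increasing. Hence $s_1=\infty$, $\hat z\to+\infty$ and $\hat y\to-\infty$. Integrating the first and third identities finishes the proof. ∎

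By (4) and the mean value theorem, $(1-U,1-V)$ solves a system of this form on $\mathbb R$. So does $(U',V')$, as one sees by differentiating (4). Since $U,V>0$, neither $1-V\to+\infty$ nor $U'\to-\infty$ is possible. Hence *neither pair satisfies (12) at any point.*

Suppose that one of the functions (9) has a zero, and let $s_0$ be the first point at which any of them vanishes. The hypotheses are symmetric in the two equations, so it suffices to consider two cases. All functions below are evaluated at $s_0$.

**Case 1: $U=1$.** We have $X\ge0$, $\gamma<\bar\alpha$ and $1-V^p\le p(1-V)$. So (5) gives

$$
X'+\gamma X\le p\bar\alpha(1-V),\qquad Y'+\gamma Y=-(\bar\beta-\gamma)Y .
$$

By (11) and (3),

$$
0<H'+\gamma H\le p\bar\alpha(\bar\beta-\gamma)\big[(\alpha+\gamma)(1-V)-\beta Y\big].
$$

Since $\alpha+\gamma<m$, the function $z=1-V\ge0$ satisfies $z'+\bar\beta z=m(1-V)-\beta Y>0$. Thus $(1-U,1-V)$ satisfies (12), a contradiction.

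**Case 2: $U<1$, $V<1$ and $U'=0$.** Then $U''\le0$, so $U\le V^p$ by (4). Hence $U^q\le V^{pq}<V$, and (4) gives

$$
V''+\bar\beta V'=\beta V'+Q(\beta)(V-U^q)>0 .
$$

Thus $(U',V')$ satisfies (12), again a contradiction.

So the functions (9) are positive on $\mathbb R$, and $U,V$ increase to limits $U_\infty,V_\infty\in(0,1]$. By (5), $X\to1-V_\infty^p$. Hence $U'=\alpha(X-1+U)\to\alpha(U_\infty-V_\infty^p)$, and this limit is zero because $U$ is bounded. So $U_\infty=V_\infty^p$, and similarly $V_\infty=U_\infty^q$. Since $pq>1$, both limits equal $1$. ∎

## 4. Proof of (ii)

All limits in this section are as $s\to+\infty$. By Section 3, (5) and (11), we have $X,Y,X',H\to0$, while $h>0$, $h'>0$ and $N\ge0$ everywhere. The four functions (9) are positive, so each is $O(H)$. Taylor's formula in (7) then gives

$$
E_1,\ E_2,\ N=O(H^2).
$$

**The rate for $H$.** By (10), the positive function $w=h'/h$ satisfies

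$$
w'=N/H-\eta w-w^2\le o(1)-w^2 .
$$

For each $\varepsilon>0$ and all large $s$, this gives $w'\le-\varepsilon^2/2$ whenever $w\ge\varepsilon$. Hence $w\to0$, and so $h=e^{o(s)}$. It follows that $e^{\gamma s}N=O(e^{-\gamma s}h^2)$ is integrable at $+\infty$.

By (10), the positive nondecreasing function $h'+\eta h$ therefore has a finite limit $L>0$. If $\eta>0$, then $h\to L/\eta$. If $\eta=0$, then $h\sim Ls$. In both cases

$$
H\sim c\rho\quad\text{for some }c>0,\qquad\text{where }\rho(s)=s^je^{-\gamma s}. \tag{13}
$$

**The rate for each component.** Suppose $\varphi$ is bounded near $+\infty$, and either $\lambda<0$ or $\lambda>\gamma$. Then

$$
\frac{\varphi'+\lambda\varphi}{\rho}\to d\quad\Longrightarrow\quad\frac{\varphi}{\rho}\to\frac{d}{\lambda-\gamma}. \tag{14}
$$

This is l'Hôpital's rule for $e^{\lambda s}\varphi/(e^{\lambda s}\rho)$, since $\rho'/\rho\to-\gamma$. The rule applies because numerator and denominator tend to $0$ if $\lambda<0$, and the denominator tends to $\infty$ if $\lambda>\gamma$.

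Let $\nu>0$ solve $\nu(\sigma+\nu)=a+b+\kappa$. Substituting $apY=H-(b+\kappa)X$ in (6) gives

$$
(\partial-\nu)(\partial+\sigma+\nu)X=aE_1-H\sim-c\rho .
$$

Two applications of (14) yield

$$
X\sim c_0\rho,\qquad c_0=\frac{c}{(\nu+\gamma)(\sigma+\nu-\gamma)}>0 .
$$

Now apply (14) to $(\partial-\alpha)(1-U)=-\alpha X$, and use $U'=\alpha X-\alpha(1-U)$. We obtain

$$
1-U\sim A\rho,\qquad U'\sim\gamma A\rho,\qquad A=\frac{\alpha c_0}{\alpha+\gamma}>0. \tag{15}
$$

By symmetry, $1-V\sim B\rho$ and $V'\sim\gamma B\rho$ for some $B>0$. ∎

## 5. Proof of (iii)

**Barriers.** For $\theta\in\mathbb R$, the pair

$$
u_\theta(r)=e^{\alpha\theta}u(e^\theta r),\qquad v_\theta(r)=e^{\beta\theta}v(e^\theta r)
$$

is a steady state. We have $\partial_\theta u_\theta(r)=e^{\alpha\theta}\psi(e^\theta r)$, where $\psi=\alpha u+ru_r$.

The function $\psi$ is continuous on $[0,\infty)$. It is positive, because $\psi(0)=\alpha u(0)$ and $\psi=u_*U'$ for $r>0$. By (15), $\psi/\omega_\alpha$ has a finite positive limit at infinity. Moreover, $\omega_\alpha(e^\theta r)/\omega_\alpha(r)$ lies between two positive constants for $|\theta|\le1$. The same reasoning applies to $v$. So there is $K>0$ such that

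$$
K^{-1}\omega_\alpha\le\partial_\theta u_\theta\le K\omega_\alpha,\qquad
K^{-1}\omega_\beta\le\partial_\theta v_\theta\le K\omega_\beta\qquad(r\ge0,\ |\theta|\le1). \tag{16}
$$

Let $\varepsilon=\|(f-u,g-v)\|\le\delta:=1/K$, and take $\theta=K\varepsilon$. The lower bounds in (16) give $u_{-\theta}\le f\le u_\theta$ and $v_{-\theta}\le g\le v_\theta$. We check below that the solution is unique and global, and that

$$
u_{-\theta}\le\tilde u(t)\le u_\theta,\qquad v_{-\theta}\le\tilde v(t)\le v_\theta\qquad(t\ge0). \tag{17}
$$

The upper bounds in (16) then give

$$
\|(\tilde u(t)-u,\ \tilde v(t)-v)\|\le2K\theta=2K^2\varepsilon ,
$$

which is (iii) with $M=2K^2$. The two remaining steps are routine. We include them because the coefficients may be unbounded.

**Existence and (17).** Solutions are fixed points of the order-preserving map

$$
\Phi(\tilde u,\tilde v)(t)=\left(e^{t\Delta}f+\int_0^te^{(t-\tau)\Delta}\big[|x|^k\tilde v(\tau)^p\big]d\tau,\ \ e^{t\Delta}g+\int_0^te^{(t-\tau)\Delta}\big[|x|^l\tilde u(\tau)^q\big]d\tau\right).
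$$

By (i), $u_{\pm\theta}\le C(1+r)^{-\alpha}$ and $v_{\pm\theta}\le C(1+r)^{-\beta}$, where $\alpha>\alpha_0$ and $\beta>\beta_0$. So the two barriers obey the bounds that define our class, and they satisfy Duhamel's formula with their own initial data. Since $(f,g)$ lies between those data, $\Phi$ maps the set of pairs satisfying (17) into itself. The iterates starting from $(u_{-\theta},v_{-\theta})$ increase. By monotone convergence, their limit is a global solution satisfying (17).

**Uniqueness.** For two solutions on $[0,T]$ with the same data, consider the bounded function

$$
D(t)=\sup_{\mathbb R^n}\Big((1+r)^{\alpha_0}|\tilde u_1-\tilde u_2|+(1+r)^{\beta_0}|\tilde v_1-\tilde v_2|\Big).
$$

Since $p\beta_0-k=\alpha_0$, $q\alpha_0-l=\beta_0$ and $p,q\ge1$, we have

$$
|x|^k|\tilde v_1^p-\tilde v_2^p|\le C(1+r)^{-\alpha_0}D(t),\qquad
|x|^l|\tilde u_1^q-\tilde u_2^q|\le C(1+r)^{-\beta_0}D(t).
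$$

For fixed $\lambda\ge0$, the inequality $1+|x|\le(1+|x-\xi|)(1+|\xi|)$ gives $e^{t\Delta}(1+r)^{-\lambda}\le C(1+r)^{-\lambda}$ for $0\le t\le T$. Duhamel's formula now yields $D(t)\le C\int_0^tD(\tau)\,d\tau$. So $D\equiv0$ by Gronwall's lemma. ∎
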